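\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Oriented matroids of realized root systems]{Rigidity and classification of the oriented matroids of realized root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Coxeter system of finite rank, we decide when two realized root systems induce the same oriented matroid on the abstract root system. The main step is a rigidity theorem: if the group is irreducible, infinite and not affine, and the roots span a space of dimension at least four, then the oriented matroid determines the root system up to rescaling. The number of oriented matroids obtained from an irreducible Coxeter group is $1$, $2$, $3$ or $2^{\aleph_0}$, and we say when each value occurs. We also show that every oriented matroid root system of an irreducible affine Weyl group comes from a realized root system.
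\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system of finite rank with set of reflections $T$. A realized root system of $(W,S)$ in a real vector space $V$ depends on two choices: a possibly non-integral generalized Cartan matrix (NGCM), and the linear relations imposed on the simple roots. For every choice, the rays spanned by the roots are indexed by the same set $\Psi=T\times\{\pm1\}$. The signs in the linear relations among the roots therefore define an oriented matroid $\cM(V)$ on $\Psi$. Dyer and Wang \cite{DW} asked how it depends on the choices. Write $N(W)$ for the number of distinct oriented matroids on $\Psi$ which arise in this way.

The main result of \cite{DW} is that $N(W)=3$ in type $\widetilde A_n$ with $n\geq3$, and that $N(W)=1$ for the other irreducible affine Weyl groups, for finite Coxeter groups and in rank three. Beyond these cases, that paper exhibits groups of rank four with $N(W)\geq3$, and observes that $N(W)>1$ if $W$ has two affine components. It also introduces oriented matroid root systems, which are not assumed to come from a vector space. Barkley and Tung \cite{BT} proved that such a structure is unique for finite groups and for clean root systems of rank three. Barkley, Defant, Hersh, McCammond, McConville and Speyer \cite{BDHMMS} have since shown that all root systems of rank three are clean.

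Here we answer the question of Dyer and Wang for all Coxeter systems of finite rank. We assume neither that the NGCM is symmetrizable nor that the simple roots are linearly independent. Call $W$ \emph{indefinite} if it is irreducible, infinite and not affine, where $\widetilde A_1$ counts as affine. We prove that if $W$ is indefinite and $\dim V\geq4$, then $\cM(V)$ determines the realized root system up to rescaling and isomorphism (Theorem \ref{rigid}). In dimension three it retains only the cyclic arrangement of the simple roots (Proposition \ref{dimthree}). These facts lead to a necessary and sufficient condition for $\cM(V)=\cM(V')$, first for irreducible groups (Theorem \ref{irred}) and then in general (Theorem \ref{red}).

For irreducible $W$ of rank at least four, the resulting count is as follows (Theorem \ref{count}). Say that $W$ is of \emph{tree type} if its Coxeter graph is a tree with all labels finite, and let $\nu$ be the nullity of the matrix $(-2\cos(\pi/m_{rs}))_{r,s\in S}$. Then
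\[
N(W)=\begin{cases}
1&\text{if $W$ is of tree type, and $\nu=0$ or $W$ is affine,}\\
2&\text{if $W$ is of tree type, $\nu=1$ and $W$ is not affine,}\\
3&\text{if $W$ is of type $\widetilde A_n$,}\\
2^{\aleph_0}&\text{otherwise.}
\end{cases}
\]
Corollary \ref{redcount} gives $N(W)$ for reducible $W$. In the last section we remove the hypothesis of realizability from the affine case of the theorem of Dyer and Wang (Theorem \ref{affine}). This answers the question with which \cite{DW} ends.

To prove rigidity, we project the roots to the fixed space of an infinite dihedral reflection subgroup. The reflections of $W$ induce operators on that space which respect the signs of determinants. Although $W$ is discrete, these operators generate a non-discrete group. An analytic curve in its closure converts the information on signs into linear identities. The result is in the spirit of the rigidity theorem of Kim and Oh \cite{KO} for boundary maps of Kleinian groups which preserve circles. Like them, we let the group act on two representations at once, but we do not use their results.

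\section{Realizations and their oriented matroids}

This section fixes notation and states the known results that we use.

\subsection{Oriented matroids}
Our reference is \cite{OM}. The oriented matroid of an indexed family of vectors in a finite-dimensional real vector space records the sign patterns of the linear relations among them. It determines the dimension of the span of each subfamily, and the oriented matroid of the family modulo that span. If the family spans a space of dimension $d$, its oriented matroid is equivalent to the \emph{chirotope} $\sgn\det(v_1,\ldots,v_d)$, taken up to a global sign.

A finite family is \emph{positively dependent} if it satisfies a nontrivial linear relation with nonnegative coefficients. For a family closed under negation, the positively dependent subfamilies determine the oriented matroid. So does the closure operator of \cite{DW}, which is defined by the sets $\cone(X)$ of nonnegative linear combinations.

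\subsection{Realizations}
Let $m_{rs}$ be the order of $rs$ for $r,s\in S$. An NGCM of $(W,S)$ is a real matrix $(a_{rs})_{r,s\in S}$ with $a_{ss}=2$ such that the following hold for $r\neq s$:
\begin{enumerate}
\item $a_{rs}\leq0$, with equality exactly when $m_{rs}=2$;
\item $a_{rs}a_{sr}=4\cos^2(\pi/m_{rs})$ if $m_{rs}<\infty$, and $a_{rs}a_{sr}\geq4$ if $m_{rs}=\infty$.
\end{enumerate}
A \emph{realization} is a real vector space $V$, spanned by a positively independent family $\Pi=(\alpha_s)_{s\in S}$, together with linear forms $\alpha_s^\vee$ on $V$ such that $a_{rs}=\alpha_s^\vee(\alpha_r)$ is an NGCM. This is a realized root system datum of \cite{DW} without the space containing the coroots, which has no effect on the roots. The \emph{standard} NGCM is $(-2\cos(\pi/m_{rs}))$. The standard realization has this NGCM and linearly independent simple roots.

The formula $sx=x-\alpha_s^\vee(x)\alpha_s$ defines a faithful action of $W$ on $V$. We call every positive multiple of a vector $w\alpha_s$ a \emph{root}. Each root lies in $\cone(\Pi)$ or in $-\cone(\Pi)$, and is called positive or negative accordingly. The rays of roots correspond $W$-equivariantly to the elements of $\Psi$, and each $w\in W$ makes only finitely many positive rays negative. See \cite{DyRig,Fu1} for these facts. If $\gamma$ is a root, its coroot is defined by $s_\gamma x=x-\gamma^\vee(x)\gamma$, where $s_\gamma\in T$ is the corresponding reflection.

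When a second realization $V'$ is present, the objects attached to it carry a prime. A \emph{root pair} $(\gamma,\gamma')\in V\times V'$ consists of two roots which represent the same element of $\Psi$.

\subsection{Reflection subgroups}\label{subgroups}
A subgroup generated by $k$ reflections has a canonical set of at most $k$ Coxeter generators, all of them reflections \cite{DyRefl}. In any realization of $W$, their positive roots and coroots form a realization of the subgroup. Its roots are the roots of $W$ whose reflections lie in the subgroup \cite{DyRig,Fu2}.

Applying $\alpha_s^\vee$ shows that $\alpha_s$ is not in the cone of the other simple roots. So the simple roots span distinct extreme rays of the pointed cone $\cone(\Pi)$, and $\dim V\leq2$ forces $|S|=\dim V$. Consequently three roots are linearly dependent if and only if their reflections lie in a subgroup generated by two reflections. As noted in \cite[\S5]{DW}, this condition does not involve the realization.

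We also use a theorem of Edgar \cite{Edgar}; see also \cite[\S6]{DHR}. It says that an indefinite Coxeter group has a reflection subgroup with three canonical generators whose pairwise products have infinite order. In particular, it contains a nonabelian free group.

\subsection{Equivalence and radicals}
Two realizations are \emph{equivalent}, written $V\simeq V'$, if some $W$-equivariant linear isomorphism takes each $\alpha_s$ to a positive multiple of $\alpha'_s$. In other words, they are isomorphic after rescaling. Then clearly $\cM(V)=\cM(V')$.

The \emph{radical} of $V$ is $R=\bigcap_s\ker\alpha_s^\vee$, the space of $W$-fixed vectors. If $U\subseteq R$ is a subspace with $U\cap\cone(\Pi)=0$, then $V/U$ is a realization with the same NGCM. Every realization $V$ is such a quotient of the realization $\widetilde V$ with the same NGCM and linearly independent simple roots. The next lemma goes back to Vinberg \cite{Vin}.

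\begin{lemma}\label{basic}
Let $W$ be irreducible, and let $V$ be a realization with NGCM $(a_{rs})$.
\begin{enumerate}
\item[(a)] Let $c_s$, $s\in S$, be nonzero real numbers. If $(c_ra_{rs}c_s^{-1})$ is an NGCM, the $c_s$ all have the same sign. If it equals $(a_{rs})$, they are all equal.
\item[(b)] Two quotient realizations $V/U$ and $V/U'$ are equivalent only if $U=U'$.
\item[(c)] If $W$ is indefinite, then $R\cap\cone(\Pi)=0$ and $\dim V/R\geq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because the Coxeter graph is connected. If an equivalence sends $\alpha_s+U$ to $c_s\alpha_s+U'$, then equivariance gives $c_ra_{rs}c_s^{-1}=a_{rs}$. So the $c_s$ are equal, and (b) follows.

For (c), let $B=(b_{rs})=2I-(a_{rs})$. A nonzero element of $R\cap\cone(\Pi)$ gives a nonzero row vector $x\geq0$ with $xB=2x$. By the Perron--Frobenius theorem, $x>0$ and $By=2y$ for some $y>0$. For $z_s=\sqrt{x_sy_s}$, the Cauchy--Schwarz inequality gives
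\[
\sum_{s\neq r}2\cos(\pi/m_{rs})z_s\leq\sum_s\sqrt{x_sb_{sr}\cdot b_{rs}y_s}\leq2z_r.
\]
Hence the standard NGCM is positive semidefinite, and $W$ is finite or affine. So for indefinite $W$ the quotient $V/R$ is a realization. Its dimension is at least three because $|S|\geq3$.
\end{proof}

\subsection{Trees, finite types and affine types}\label{known}
We take the following facts about irreducible $W$ from \cite[\S\S2--4]{DW}.
\begin{enumerate}
\item If $W$ is of tree type, every NGCM can be rescaled to the standard one.
\item If $W$ is finite or affine, the simple roots are linearly independent. In finite type $R=0$. In affine type $R\neq0$ exactly when $V$ is equivalent to the standard realization, and then $R$ is a line spanned by an element of $\cone(\Pi)$.
\item If $|S|\leq2$, then $N(W)=1$.
\item In type $\widetilde A_n$ with $n\geq3$, number $S$ cyclically and put
\[
\epsilon(V)=\sgn\bigl(|a_{01}a_{12}\cdots a_{n0}|-1\bigr)\in\{+,0,-\}.
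\]
All three values occur, and $\cM(V)=\cM(V')$ if and only if $\epsilon(V)=\epsilon(V')$.
\end{enumerate}

\section{Realizations of dimension three}

A three-dimensional realization may have arbitrarily many simple roots. The two-dimensional faces of $\cone(\Pi)$ then make $S$ the vertex set of a cycle, which we call the \emph{polygon} of $V$. We extend the homotopy argument used in \cite[\S5]{DW} for $|S|=3$. The connectedness needed for this is akin to that of deformation spaces of convex projective orbifolds \cite{CG}, and we prove it directly.

\begin{proposition}\label{dimthree}
Two three-dimensional realizations of $(W,S)$ have the same oriented matroid if and only if they have the same polygon.
\end{proposition}

\begin{proof}
The oriented matroid of $\Pi$ determines the faces of $\cone(\Pi)$, which gives one implication. For the other, number $S$ as $1,\ldots,n$ along the common polygon, reading indices modulo $n$. Identify both spaces with $\R^3$ so that both families of simple roots belong to
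\[
\mathcal P_n=\{(\alpha_1,\ldots,\alpha_n)\mid\det(\alpha_i,\alpha_j,\alpha_k)>0\text{ for }1\leq i<j<k\leq n\}.
\]
The members of $\mathcal P_n$ list generators of the extreme rays of a pointed cone in positive cyclic order. This open set is path connected. Indeed $\mathcal P_3=\GL_3^+(\R)$, and forgetting the last vector is an open surjection $\mathcal P_n\to\mathcal P_{n-1}$ with convex fibres. The set $\mathcal E$ of values of $(a_{i,i+1},a_{i+1,i})_i$ allowed in an NGCM is also path connected.

A point of $\mathcal P_n\times\mathcal E$ determines forms $\alpha_i^\vee$ through their values on the bases $\alpha_{i-1},\alpha_i,\alpha_{i+1}$. If $i,j$ are distinct and not adjacent in the polygon, then
\[
b\alpha_i+\alpha_j=a\alpha_{i-1}+c\alpha_{i+1}\qquad\text{for some }a,b,c>0.
\]
Applying $\alpha_i^\vee$ gives $a_{ji}\leq-2b$. Thus all off-diagonal entries are nonpositive. Applying $\alpha_j^\vee$ now gives $ba_{ij}\leq-2$, so $a_{ij}a_{ji}\geq4$. At the points given by our two realizations, this shows that $m_{ij}=\infty$. It then shows that every point of $\mathcal P_n\times\mathcal E$ is a realization of $(W,S)$.

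Join the two given points by a path. Each determinant $\det(w_1\alpha_i,w_2\alpha_j,w_3\alpha_k)$ is continuous along it, and by \ref{subgroups} vanishes everywhere or nowhere. So the chirotope is constant.
\end{proof}

\section{Rigidity in dimension at least four}

\subsection{Hypotheses}
Throughout this section $W$ is indefinite, and $V,V'$ are realizations of the same dimension $d\geq4$. We assume that they have volume forms $\det$ and $\det'$ such that
\begin{equation}\label{compat}
\det(\gamma_1,\ldots,\gamma_d)\,{\det}'(\gamma'_1,\ldots,\gamma'_d)\geq0
\end{equation}
for all root pairs $(\gamma_i,\gamma_i')$. This holds if $\cM(V)=\cM(V')$. Our aim is to prove that $V\simeq V'$. Every construction made in $V$ is also made in $V'$, with the same elements of $W$.

Give $W$ the Zariski topology induced from $\GL(V)\times\GL(V')$. Its identity component $W^0$ is a normal subgroup of finite index, and is irreducible as a topological space. A property holds for \emph{generic} $w$ if it holds on a nonempty open subset of $W^0$. Such subsets are dense in $W^0$, and finitely many of them always meet. The next lemma is a form of the known strong irreducibility of reflection representations; compare \cite{BH,ADLM}.

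\begin{lemma}\label{generic}
If $x\in V\setminus R$, then $W^0x$ spans $V$. Hence, for any nonzero $f\in V^*$, both $f(wx)$ and $f(w^{-1}x)$ are nonzero for generic $w$.
\end{lemma}

\begin{proof}
A $W$-submodule of $V$ not contained in $R$ contains a simple root. By connectedness of the Coxeter graph, it is $V$. In particular $V/R$ is a simple $W$-module.

Let $X$ be a simple $W^0$-submodule of $V/R$. If $\dim X=1$, then $W^0$ acts on $V/R=\sum_{w\in W}wX$ through an abelian group. The kernel of this action is abelian too, since it acts trivially on $R$ and on $V/R$. This is impossible, because $W$ contains a nonabelian free group. So $\dim X\geq2$. Then each $s\in S$ fixes a nonzero vector of $X$, so $sX=X$. Thus $X=V/R$.

The span $Y$ of $W^0x$ therefore satisfies $Y+R=V$, and so contains $\sum_{w\in W^0}(w-1)V$. This sum is a $W$-submodule not contained in $R$. Hence $Y=V$.
\end{proof}

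\subsection{An infinite dihedral subgroup}
Let $\eta_1,\eta_2,\eta_3$ be positive roots for the three generators in Edgar's theorem. For $i\neq j$ we have $\eta_i^\vee(\eta_j)<0$ and $\eta_i^\vee(\eta_j)\eta_j^\vee(\eta_i)\geq4$. Put $\beta_0=\eta_1$ and $\beta_1=s_{\eta_2}\eta_3$. Then $\beta_0^\vee(\beta_1)<\eta_1^\vee(\eta_3)$ and $\beta_1^\vee(\beta_0)<\eta_3^\vee(\eta_1)$. After multiplying $\beta_1$ by a positive number, we therefore have
\[
\beta_0^\vee(\beta_1)=\beta_1^\vee(\beta_0)=-(\mu+\mu^{-1})\qquad\text{with }\mu>1.
\]
Hence $V=P\oplus M$, where $P=\spn(\beta_0,\beta_1)$ and $M=\ker\beta_0^\vee\cap\ker\beta_1^\vee\supseteq R$. Write $x\mapsto\bar x$ for the projection onto $M$ along $P$.

Define a basis $e_+,e_-$ of $P$ by $\beta_0=e_+-e_-$ and $\beta_1=\mu e_--\mu^{-1}e_+$. Let $e_+^*,e_-^*$ be the dual forms, extended by zero on $M$. Then $\beta_0^\vee=e_+^*-e_-^*$ and $\beta_1^\vee=\mu^{-1}e_-^*-\mu e_+^*$. The elements $r_0=s_{\beta_0}$ and $g=s_{\beta_0}s_{\beta_1}$ fix $M$ pointwise, and
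\[
r_0e_\pm=e_\mp,\qquad ge_\pm=\lambda^{\pm1}e_\pm,\qquad\text{where }\lambda=\mu^2>1.
\]
Put $t_n=\lambda^{-2n}$ for $n\geq0$. Then
\begin{equation}\label{dihroots}
\lambda^{-n}g^n\beta_0=e_+-t_ne_-
\end{equation}
is a positive root, with coroot $e_+^*-t_n^{-1}e_-^*$. In particular, $(e_+,e'_+)$ is a limit of root pairs. Applying $r_0$ shows that $(e_-,e_-')$ is one too. We do not yet know that $\lambda=\lambda'$.

\begin{lemma}\label{position}
There is $h\in W$ such that, with $Q=hP$, $u_\pm=he_\pm$ and $u_\pm^*=e_\pm^*\circ h^{-1}$, one has $P\cap Q=0$ and
\[
p_0:=u_-^*(e_+)\,e_+^*(u_+)>0,\qquad q_0:=u_-^*(e_-)\,e_-^*(u_+)>0,
\]
and such that the same statements hold in $V'$.
\end{lemma}

\begin{proof}
We show that each condition holds for generic $h$. The condition $P\cap hP=0$ is open. If it failed on all of $W^0$, any two of the planes $wP$ with $w\in W^0$ would meet nontrivially. They would then lie in a common three-dimensional space or contain a common line. But by Lemma \ref{generic} their sum is $V$, and their intersection lies in $R\cap P=0$.

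By the same lemma, $p_0$ and $q_0$ are nonzero for generic $h$. It remains to see that they are never negative. Each $w\in W$ keeps all but finitely many of the roots \eqref{dihroots} positive, so $we_+\in\cone(\Pi)$. Hence
\[
e_+^*(we_+)\,e_+=\lim_{n\to\infty}\lambda^{-n}g^nwe_+\in\cone(\Pi),
\]
and $e_+^*(we_+)\geq0$ for all $w$. Multiplying $w$ by $r_0$ on either side shows that all four numbers $e_\pm^*(we_\pm)$ are nonnegative.
\end{proof}

\subsection{A group acting on the fixed spaces}
Let $\cZ\subseteq\Lambda^2V\times\Lambda^2V'$ be the closure, in the usual topology, of the set of all $(\beta\wedge\gamma,\beta'\wedge\gamma')$ formed from two root pairs. It is stable under $W$, and under multiplication of the two entries by independent positive scalars. Define
\[
\cC=\{(x,x')\in M\times M'\mid(e_+\wedge x,\ e'_+\wedge x')\in\cZ\}.
\]
This set is closed and is stable under the same scalings. Its stabilizer
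\[
G=\{(a,a')\in\GL(M)\times\GL(M')\mid(a,a')\cC=\cC\}
\]
is a closed subgroup of $\GL(M)\times\GL(M')$.

For a root $\gamma$, put $p(\gamma)=\gamma^\vee(e_+)e_+^*(\gamma)$ and $q(\gamma)=\gamma^\vee(e_-)e_-^*(\gamma)$. If $p(\gamma)\neq1$, define an operator on $M$ by
\[
\theta_\gamma x=x+\frac{\gamma^\vee(x)}{p(\gamma)-1}\,\bar\gamma.
\]

\begin{lemma}\label{group}
Let $(\gamma,\gamma')$ be a root pair. Then $(\bar\gamma,\bar\gamma')\in\cC$. If $p(\gamma)$, $q(\gamma)$, $p'(\gamma')$ and $q'(\gamma')$ are all less than $1$, then $(\theta_\gamma,\theta'_{\gamma'})\in G$.
\end{lemma}

\begin{proof}
On $\Lambda^2V$ the element $g$ is diagonalizable with eigenvalues $\lambda,1,\lambda^{-1}$, and its $\lambda$-eigenspace is $e_+\wedge M$. So $\lambda^{-n}g^n$ converges to the eigenprojection $\mathrm{pr}$ onto $e_+\wedge M$. Hence $(\mathrm{pr},\mathrm{pr}')$ maps $\cZ$ into itself. Since $(e_+\wedge\gamma,e'_+\wedge\gamma')\in\cZ$ and $\mathrm{pr}(e_+\wedge\gamma)=e_+\wedge\bar\gamma$, the first assertion follows.

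Write $p=p(\gamma)$ and $q=q(\gamma)$. For $x\in M$,
\begin{align*}
\mathrm{pr}\bigl(s_\gamma(e_+\wedge x)\bigr)
&=\mathrm{pr}\bigl(e_+\wedge x-\gamma^\vee(e_+)\,\gamma\wedge x-\gamma^\vee(x)\,e_+\wedge\gamma\bigr)\\
&=(1-p)\,e_+\wedge\theta_\gamma x.
\end{align*}
Therefore $(\theta_\gamma,\theta'_{\gamma'})\cC\subseteq\cC$. Replacing $\gamma$ by $r_0\gamma$ interchanges $p$ and $q$, and changes neither $\bar\gamma$ nor $\gamma^\vee|_M$. So $(\theta_{r_0\gamma},\theta'_{r_0\gamma'})$ also maps $\cC$ into itself. Finally, $\gamma^\vee(\bar\gamma)=2-p-q$ and
\[
\frac1{p-1}+\frac1{q-1}+\frac{2-p-q}{(p-1)(q-1)}=0.
\]
This says that $\theta_{r_0\gamma}=\theta_\gamma^{-1}$.
\end{proof}

\subsection{An analytic curve and an alternating form}\label{form}
Fix $h$ as in Lemma \ref{position}. For real $t$ near $0$, put
\[
\gamma_t=u_+-tu_-,\qquad f_t=u_-^*-tu_+^*,\qquad
\ell_t=\frac{f_t}{f_t(e_+)e_+^*(\gamma_t)+t},
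\]
and define $\theta(t)x=x+\ell_t(x)\bar\gamma_t$ for $x\in M$. The denominator equals $p_0$ at $t=0$, so $\theta(t)$ is analytic near $0$. Since $u_-^*(u_+)=0$, we have
\[
\ell_0(\bar u_+)=-\kappa,\qquad\text{where }\kappa=1+q_0/p_0>1.
\]
In particular $\det\theta(0)=1-\kappa\neq0$.

By \eqref{dihroots}, $(\gamma_{t_n},\gamma'_{t'_n})$ is a root pair, and $\gamma_{t_n}^\vee=-t_n^{-1}f_{t_n}$. Thus $\theta(t_n)=\theta_{\gamma_{t_n}}$ for large $n$. Moreover $t_np(\gamma_{t_n})\to-p_0$ and $t_nq(\gamma_{t_n})\to-q_0$. Lemma \ref{group} and the closedness of $G$ give
\begin{equation}\label{sequence}
(\theta(t_n),\theta'(t'_n))\in G\ \text{ for large }n,\qquad(\theta(0),\theta'(0))\in G.
\end{equation}

Next choose root pairs $(\zeta_i,\zeta'_i)$, $1\leq i\leq d-4$, such that $F=P+\sum_i\R\zeta_i$ is a complement of $Q$ and $F'$ is a complement of $Q'$. They can be chosen one at a time, since by Lemma \ref{generic} a root pair can be found outside any finitely many proper subspaces of $V$ and $V'$. For the same reason, and because $P\cap R=0$, \emph{we may arrange that $F$ avoids any one given nonzero vector of $R$.} The next three lemmas hold for every choice of the $\zeta_i$.

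Define an alternating form on $V$ and a linear map $\pi\colon V\to\R^2$ by
\[
\pair{x,y}=\det(e_+,x,y,\zeta_1,\ldots,\zeta_{d-4},e_-),\qquad
\pi(x)=(\pair{u_+,x},\pair{u_-,x}).
\]
Both have kernel $F$, and $\pair{u_+,u_-}\neq0$. Passing to limits in \eqref{compat}, we obtain $\pair{x,\gamma}\pair{x',\gamma'}'\geq0$ for all $(x,x')\in\cC$ and all root pairs $(\gamma,\gamma')$. By Lemma \ref{group},
\begin{equation}\label{key}
\pair{a\bar\beta,\gamma}\,\pair{a'\bar\beta',\gamma'}'\geq0
\end{equation}
for all $(a,a')\in G$ and all root pairs $(\beta,\beta')$ and $(\gamma,\gamma')$.

\begin{lemma}\label{curve}
We have $\lambda=\lambda'$, and $(\theta(t),\theta'(t))\in G$ for all real $t$ near $0$.
\end{lemma}

\begin{proof}
Suppose that $\lambda\neq\lambda'$. By symmetry we may assume that $\lambda<\lambda'$, so that $t'_n=o(t_n)$. Put $X=\theta(0)^{-1}\dot\theta(0)$, where the dot denotes the derivative. By \eqref{sequence}, $G$ contains the elements
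\[
\bigl(\theta(0)^{-1}\theta(t_n),\ \theta'(0)^{-1}\theta'(t'_n)\bigr)=\bigl(1+t_nX+o(t_n),\ 1+o(t_n)\bigr).
\]
For $\tau\in\R$, their $\lfloor\tau/t_n\rfloor$-th powers converge to $(e^{\tau X},1)$, which therefore lies in $G$.

Apply \eqref{key} to this element, with $\beta=\gamma_{t_n}$ and $\gamma=\gamma_{t_{n+1}}$. The second factor is $(t'_n-t'_{n+1})\pair{u'_+,u'_-}'$, and $t'_n>t'_{n+1}$. Dividing by $t'_n-t'_{n+1}$ and letting $n\to\infty$, we get
\[
\pair{e^{\tau X}\bar u_+,u_+}\,\pair{u'_+,u'_-}'\geq0\qquad\text{for all }\tau\in\R.
\]
Equality holds at $\tau=0$, so differentiation gives $\pair{X\bar u_+,u_+}=0$. However, $\dot\theta(0)\bar u_+\equiv\kappa\bar u_-$ modulo $\R\bar u_+$, and $\theta(0)$ induces the identity on $M/\R\bar u_+$. So $\pair{X\bar u_+,u_+}=\kappa\pair{u_-,u_+}\neq0$. This contradiction proves that $\lambda=\lambda'$.

Now $t_n=t'_n$. The analytic curve $c(t)=(\theta(0)^{-1}\theta(t),\theta'(0)^{-1}\theta'(t))$ satisfies $c(0)=1$, and $c(t_n)\in G$ for large $n$. By the closed subgroup theorem, an element sufficiently close to $1$ lies in $G$ if and only if its logarithm lies in the Lie algebra $\mathfrak g$ of $G$. The image of $\log c(t)$ modulo the subspace $\mathfrak g$ is analytic and vanishes at $t_n$ for all large $n$. Hence it vanishes near $0$, and $c(t)\in G$ there.
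\end{proof}

\begin{lemma}\label{parallel}
For every root pair $(\beta,\beta')$, the vectors $\pi(\beta)$ and $\pi'(\beta')$ of $\R^2$ are linearly dependent.
\end{lemma}

\begin{proof}
Let $D(x,x')$ be the determinant of $\pi(x)$ and $\pi'(x')$. We have $\pair{\theta(t)\bar\beta,\beta}=\ell_t(\bar\beta)\pair{\gamma_t,\beta}$. So Lemma \ref{curve} and \eqref{key} give $\varepsilon>0$ such that
\begin{equation}\label{four}
\ell_t(\bar\beta)\,\ell'_t(\bar\beta')\,\pair{\gamma_t,\beta}\,\pair{\gamma'_t,\beta'}'\geq0
\end{equation}
for $|t|<\varepsilon$ and all root pairs. Recall that $\ell_0(\bar u_+)\neq0$, and note that $\pair{\gamma_t,u_+}=t\pair{u_+,u_-}$. After decreasing $\varepsilon$, we can find a neighbourhood $\Omega$ of $u_+$ such that for all $x\in\Omega$:
\begin{enumerate}
\item $\ell_t(\bar x)\neq0$ for $|t|<\varepsilon$;
\item the affine function $t\mapsto\pair{\gamma_t,x}=\pair{u_+,x}-t\pair{u_-,x}$ is nonconstant, and its zero lies in $(-\varepsilon,\varepsilon)$.
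\end{enumerate}
Choose $\Omega'$ in the same way, for the same $\varepsilon$. Suppose that the lines $\R\beta$ and $\R\beta'$ meet $\Omega$ and $\Omega'$ respectively. Then the product of the last two factors in \eqref{four} does not change sign on $(-\varepsilon,\varepsilon)$. These factors must have the same zero, which means that $D(\beta,\beta')=0$.

Next suppose only that $u_+^*(\beta)$ and $u_+'^{\,*}(\beta')$ are nonzero. Put $g_1=hgh^{-1}$. The lines spanned by $g_1^n\beta$ and $g_1^n\beta'$ converge to $\R u_+$ and $\R u'_+$. Hence $D(g_1^n\beta,g_1^n\beta')=0$ for large $n$. This expression is a Laurent polynomial in $\lambda^n$, so it also vanishes for $n=0$.

For an arbitrary root pair, Lemma \ref{generic} now shows that $D(w\beta,w\beta')=0$ for generic $w$. By Zariski density this holds on all of $W^0$, and in particular for $w=1$.
\end{proof}

\begin{lemma}\label{cartan}
There are $w\in W$ and nonzero real numbers $c_s$ such that $\pi(w\alpha_s)=c_s\pi'(w\alpha'_s)$ and $a_{rs}=c_ra'_{rs}c_s^{-1}$ for all $r,s\in S$.
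\end{lemma}

\begin{proof}
Call a root $\beta$ \emph{good} if $\pi(\beta)$ and $\pi'(\beta')$ are nonzero, where $(\beta,\beta')$ is a root pair. By Lemma \ref{parallel}, there is then a unique $\beta^\dagger\in\R\beta'$ with $\pi'(\beta^\dagger)=\pi(\beta)$. We claim that
\begin{equation}\label{pairings}
\alpha^\vee(\beta)=(\alpha^\dagger)^\vee(\beta^\dagger)\qquad\text{for all good }\alpha,\beta.
\end{equation}
Denote the two sides by $b$ and $b'$.

Suppose first that $\pi(\alpha)$ and $\pi(\beta)$ are linearly independent. By Lemma \ref{parallel}, the vectors
\[
\pi(s_\alpha\beta)=\pi(\beta)-b\pi(\alpha),\qquad\pi'(s_\alpha\beta^\dagger)=\pi(\beta)-b'\pi(\alpha)
\]
are dependent. So $b=b'$. We also see that $s_\alpha\beta$ is good, with $(s_\alpha\beta)^\dagger=\beta^\dagger-b\alpha^\dagger$.

If $\pi(\alpha)$ and $\pi(\beta)$ are dependent, let $\gamma$ be the image of $\alpha$ under a generic element. Then $\gamma$ is good, $\pi(\gamma)\notin\R\pi(\alpha)$, and $c=\gamma^\vee(\beta)\neq0$. By the first case, $\beta-c\gamma$ is a good root and $(\beta-c\gamma)^\dagger=\beta^\dagger-c\gamma^\dagger$. The first case also gives \eqref{pairings} for $\alpha,\gamma$ and for $\alpha,\beta-c\gamma$. Linearity gives it for $\alpha,\beta$, proving the claim.

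For generic $w$, all the roots $w\alpha_s$ are good. Write $(w\alpha_s)^\dagger=c_sw\alpha'_s$ and apply \eqref{pairings}.
\end{proof}

\begin{theorem}\label{rigid}
Let $W$ be indefinite, and let $V,V'$ be realizations of the same dimension $d\geq4$ which satisfy \eqref{compat}. Then $V\simeq V'$. In particular, a realization of $W$ of dimension at least four is determined up to equivalence by its oriented matroid.
\end{theorem}

\begin{proof}
By Lemmas \ref{cartan} and \ref{basic}(a), we may rescale the simple roots of $V'$ so that the two NGCMs are equal. This changes neither the action of $W$ nor the root pairs. We then have equivariant quotient maps $\rho\colon\widetilde V\to V$ and $\rho'\colon\widetilde V\to V'$.

Suppose that $x\in\ker\rho'$ and $\rho(x)\neq0$. Then $\rho(x)\in R$, so in \ref{form} we may choose $F$ with $\rho(x)\notin F$. Apply Lemma \ref{cartan} to this choice. By Lemma \ref{basic}(a), the $c_s$ now have a common value $c$. Thus $\pi\rho$ and $c\pi'\rho'$ agree on the image under $w$ of the basis of simple roots of $\widetilde V$, and so are equal. Evaluating at $x$ gives $\rho(x)\in\ker\pi=F$, a contradiction. Hence $\ker\rho'\subseteq\ker\rho$. The two kernels have the same dimension, so they coincide.
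\end{proof}

\section{Irreducible Coxeter systems}

We can now classify and count the oriented matroids in the irreducible case.

\begin{theorem}\label{irred}
Let $V,V'$ be realizations of an irreducible Coxeter system $(W,S)$ of finite rank. Then $\cM(V)=\cM(V')$ if and only if at least one of the following holds:
\begin{enumerate}
\item[(a)] $V\simeq V'$;
\item[(b)] $|S|=2$;
\item[(c)] $V$ and $V'$ have dimension three and the same polygon;
\item[(d)] $W$ is of type $\widetilde A_n$ with $n\geq3$, and $\epsilon(V)=\epsilon(V')$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each condition is sufficient, by \ref{known} and Proposition \ref{dimthree}. Conversely, if $\cM(V)=\cM(V')$, then $V$ and $V'$ have the same dimension $d$. If $d\leq2$, then $|S|=d$, and (a) or (b) holds. If $d=3$, then (c) holds. Let $d\geq4$. For indefinite $W$, Theorem \ref{rigid} gives (a). In type $\widetilde A_n$ we get (d) from \ref{known}(4). The remaining groups are finite or affine and of tree type, so \ref{known}(1) and (2) give (a).
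\end{proof}

\begin{theorem}\label{count}
Let $(W,S)$ be irreducible of finite rank, and let $\nu$ be the nullity of its standard NGCM.
\begin{enumerate}
\item[(a)] $N(W)=1$ if $|S|\leq3$, or if $W$ is of tree type and either $\nu=0$ or $W$ is affine.
\item[(b)] $N(W)=2$ if $W$ is indefinite and of tree type, with $\nu=1$.
\item[(c)] $N(W)=3$ if $W$ is of type $\widetilde A_n$ with $n\geq3$.
\item[(d)] $N(W)=2^{\aleph_0}$ in every other case.
\end{enumerate}
\end{theorem}

\begin{proof}
If $|S|\leq3$, every realization has dimension $|S|$, and there is only one polygon on three vertices. In tree type, every realization is equivalent to a quotient of the standard one by a subspace $U$ of its radical. If $\nu=0$ or $W$ is affine, then $U=0$. In case (b), Lemma \ref{basic}(c) allows exactly two choices of $U$, and they give oriented matroids of different ranks. Part (c) is \ref{known}(4).

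In every other case $W$ is indefinite and $|S|\geq4$. Starting from the standard realization, we define realizations $V_\tau$ for $\tau>1$ by the first of the following rules which applies.
\begin{enumerate}
\item If $m_{rs}=\infty$ for some $r,s$, multiply the single entry $a_{rs}$ by $\tau$.
\item If some edge $\{r,s\}$ lies on a cycle, multiply $a_{rs}$ by $\tau$ and $a_{sr}$ by $\tau^{-1}$.
\item Otherwise $\nu\geq2$. Choose independent $z_1,z_2\in R$, and take the quotient by $\R(z_1+\tau z_2)$.
\end{enumerate}
These realizations have dimension at least four; in (3) this follows from Lemma \ref{basic}(c). They are pairwise inequivalent. In (1) and (2), the reason is that rescaling preserves the product of the entries of the NGCM along a closed walk. In (3) it is Lemma \ref{basic}(b). By Theorem \ref{rigid}, their oriented matroids are distinct. Finally, there are at most $2^{\aleph_0}$ realizations up to isomorphism.
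\end{proof}

\subsection{Examples}
Case (b) occurs for the path on seven vertices with labels $4,4,3,3,4,4$. The radical of its standard realization is spanned by the vector with coordinates $(1,\sqrt2,1,0,-1,-\sqrt2,-1)$.

For the four-cycle with all labels $5$, it was left open in \cite[\S6]{DW} whether the oriented matroid depends on the realization. By Theorem \ref{count}(d), this group has $2^{\aleph_0}$ such oriented matroids. So do the groups of \cite[\S6.1]{DW}, for which three were exhibited there.

\section{Reducible Coxeter systems}

Let $W_1,\ldots,W_k$ be the irreducible components of $W$, and let $\Psi=\bigsqcup_i\Psi_i$ be the corresponding decomposition. In a realization $V$, the roots of $W_i$ span a realization $V_i$ of $W_i$, with radical $R_i$. The coroots of $W_i$ vanish on $V_j$ for $j\neq i$. Hence the kernel $K$ of the sum map $\bigoplus_iV_i\to V$ lies in $\bigoplus_iR_i$.

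Given a second realization $V'$, let $J=\{i\mid V_i\simeq V'_i\}$. For $i\in J$, identify $V_i$ with $V'_i$ by an equivalence, which is unique up to a positive scalar by Lemma \ref{basic}(a). The group $\R_{>0}^J$ acts on $\bigoplus_{i\in J}R_i$ by scaling the summands.

\begin{theorem}\label{red}
One has $\cM(V)=\cM(V')$ if and only if both of the following hold:
\begin{enumerate}
\item[(a)] $\cM(V_i)=\cM(V'_i)$ for every $i$;
\item[(b)] $K$ and $K'$ lie in $\bigoplus_{i\in J}R_i$, and $\R_{>0}^J\cdot K=\R_{>0}^J\cdot K'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a) and (b). Let $X\subseteq\Psi$ be finite and positively dependent in $V$, and put $X_i=X\cap\Psi_i$. If some $X_i$ is positively dependent in $V$, then it is so in $V'$ by (a). Otherwise there is a nonzero $(x_i)\in K$ with $x_i\in\cone(X_i)$. By (b), positive multiples of the $x_i$ form an element of $K'$. In both cases $X$ is positively dependent in $V'$. By symmetry, $\cM(V)=\cM(V')$.

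Conversely, assume that $\cM(V)=\cM(V')$. Restriction gives (a). The projection of $K$ to $V_i$ is $V_i\cap\sum_{j\neq i}V_j$, and its dimension is determined by $\cM(V)$. If it is nonzero, then $R_i$ and $R'_i$ are both nonzero. Then either $W_i$ is affine and both realizations are equivalent to the standard one, or $W_i$ is indefinite and $\dim V_i\geq4$ by Lemma \ref{basic}(c). In the second case Theorem \ref{rigid} applies. So $i\in J$ in both cases, which proves the first part of (b).

For $I\subseteq J$, the set
\[
E_I=\bigsqcup_{i\in I}R_i\ \sqcup\ \bigsqcup_{i\notin I}\Psi_i
\]
indexes a family of vectors in $V$ and a family in $V'$, both closed under negation. We show by induction on $|I|$ that they have the same oriented matroid. The case $I=J$ finishes the proof. Indeed, a relation $\sum_ix_i=0$ with $x_i\in R_i$ in one space then gives a relation with positive coefficients among the same $x_i$ in the other.

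The case $I=\emptyset$ is our assumption. Suppose that the assertion holds for $I$, and let $i\in J\setminus I$. Write $\cone'$ and $\spn'$ for cones and spans formed in $V'$. We claim that
\begin{equation}\label{cones}
\cone(Y)\cap V_i=\cone'(Y)\cap V_i
\end{equation}
for every finite $Y\subseteq E_I\setminus\Psi_i$. This gives the inductive step. For if $Z\subseteq R_i$ is finite, then $Y\sqcup Z$ is positively dependent exactly when $Y$ is, or $Z$ is, or $\cone(Y)\cap-\cone(Z)\neq0$.

To prove \eqref{cones}, consider the subspace $\{c\in\R^Y\mid\sum_yc_yy\in V_i\}$, with sums taken in $V$. Each of its nonnegative elements is a sum of nonnegative elements whose supports are minimal among the nonzero vectors of the subspace. By symmetry, it suffices to take one such $c$, with support $Y_0$ and with $x=\sum_yc_yy\neq0$, and to show that $x\in\cone'(Y_0)$.

By minimality, $Y_0$ is linearly independent and $L=\spn(Y_0)\cap V_i$ equals $\R x$. By the inductive hypothesis, $Y_0$ is independent in $V'$, and $L'=\spn'(Y_0)\cap V_i$ is also a line. Both lines lie in $R_i$, so they are equal if $\dim R_i=1$. If $\dim R_i\geq2$, then $W_i$ is indefinite, and $V_i/L$ and $V_i/L'$ are realizations of dimension at least four. They have the same oriented matroid, namely that of $\Psi_i$ modulo the span of $Y_0$. So $L=L'$ again, by Theorem \ref{rigid} and Lemma \ref{basic}(b).

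Choose a linearly independent set $X\subseteq\Psi_i$ with $-x\in\cone(X)$. Then $X\cup Y_0$ is positively dependent in $V$, and hence in $V'$. As $X$ and $Y_0$ are each independent, there is a nonzero $x'\in\cone'(Y_0)\cap-\cone(X)$. It lies in $L'=\R x$. Since $\cone(X)$ is pointed, $x'$ is a positive multiple of $x$. This proves \eqref{cones}.
\end{proof}

\begin{corollary}\label{redcount}
If some $N(W_i)$ is infinite, then $N(W)=2^{\aleph_0}$. Otherwise let $I$ be the set of $i$ for which the standard NGCM of $W_i$ is singular. Then
\[
N(W)=\sum_{\cN}3^{a(\cN)}.
\]
Here $\cN$ runs over the oriented matroids of those families $(v_i)_{i\in I}$ of real vectors, zero vectors allowed, in which the $v_i$ with $W_i$ affine are positively independent. The exponent $a(\cN)$ is the number of coloops $i$ of $\cN$ for which $W_i$ is of type $\widetilde A_n$ with $n\geq3$.

In particular, $N(W)=1$ if and only if $N(W_i)=1$ for all $i$ and at most one $W_i$ is affine.
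\end{corollary}

\begin{proof}
The first assertion follows by taking direct sums. Suppose that all $N(W_i)$ are finite. By Theorem \ref{count}, Lemma \ref{basic}(c) and \ref{known}, every NGCM of $W_i$ is nonsingular when $i\notin I$. For $i\in I$, the radical of the standard realization is a line $\R\delta_i$. If $W_i$ is affine, we take $\delta_i$ with positive coefficients. Otherwise $\delta_i$ has coefficients of both signs. An NGCM of such a component which cannot be rescaled to the standard one is nonsingular, and occurs only in type $\widetilde A$.

After rescaling, every realization is therefore $\widetilde V/U$ with $U\subseteq\bigoplus_{i\in I}\R\delta_i=\R^I$, where the coordinates of the nonstandard components vanish on $U$. Let $\cN$ be the oriented matroid of the $\delta_i$ in $\R^I/U$. The $i$-th coordinate vanishes on $U$ exactly when $i$ is a coloop of $\cN$. The requirement $U\cap\cone(\Pi)=0$ is the stated condition on the affine components.

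By Theorem \ref{count}, condition (a) of Theorem \ref{red} says that $\cN$ and $\cN'$ have the same loops, and that the signs $\epsilon$ of the components of type $\widetilde A_n$, $n\geq3$, agree. The space $K$ is obtained from $U$ by deleting the coordinates of the loops. So, given (a), condition (b) says that $U$ and $U'$ have the same sign vectors, that is, $\cN=\cN'$. Each sign $\epsilon$ is arbitrary at a coloop and is zero elsewhere. This gives the formula.

For the last assertion, direct sums show that $N(W)\geq N(W_i)$. If all $N(W_i)=1$, then $I$ indexes the affine components and $a(\cN)=0$. There is then only one $\cN$ exactly when $|I|\leq1$.
\end{proof}

\section{Oriented matroid root systems}

We use the notion introduced in \cite[\S6]{DW}, in the precise form given in \cite{BT}. An \emph{oriented matroid root system} is a reduced $W$-invariant oriented matroid on $\Psi$ in which the set $\Psi^+$ of positive roots is closed, and in which any set of roots spanning at most a plane has the same closure as in a realization. The following proof starts from the observation, used for finite groups in \cite{BT}, that the sets $w\Psi^+$ are acyclic in any such structure.

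\begin{theorem}\label{affine}
Every oriented matroid root system of an irreducible affine Weyl group is $\cM(V)$ for some realization $V$. Thus there are exactly three in type $\widetilde A_n$ with $n\geq3$, and there is exactly one in every other affine type.
\end{theorem}

\begin{proof}
Realize $\Psi$ as $\Phi_0+\Z\delta$, where $\Phi_0$ is a finite irreducible reduced crystallographic root system of rank $n$, with Weyl group $W_0$. We may assume that $n\geq2$. Let $\cM_0$ and $\chi_0$ be the oriented matroid and a chirotope of this realization. Write $\widetilde\Theta=\Theta+\Z\delta$ for a subsystem $\Theta$ of $\Phi_0$, and $L_\alpha=\{\pm\alpha\}+\Z\delta$ for $\alpha\in\Phi_0$. Let $\cM$ be an oriented matroid root system.

A flat of $\cM$ containing $\beta$ and $\gamma$ contains $s_\beta\gamma$. So the roots of a subgroup generated by $j$ reflections have rank at most $j$ in $\cM$. On the other hand, a finite set which is acyclic in $\cM_0$ is positive under some linear form which vanishes neither on $\delta$ nor on a root. Such a form lies in an open chamber of the Tits cone or of its negative. The set therefore lies in some $\pm w\Psi^+$, and is acyclic in $\cM$.

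This says that there is a weak map from $\cM$ to $\cM_0$. We use two standard consequences \cite[\S7.7]{OM}. First, ranks in $\cM$ are at least those in $\cM_0$. Second, on a subset having the same rank in both, the two chirotopes can be normalized to agree wherever that of $\cM_0$ is nonzero. The latter applies to $\widetilde\Theta$ whenever $\Theta$ is irreducible. An element of $W$ preserving $\widetilde\Theta$ therefore multiplies the chirotope of $\cM|\widetilde\Theta$ by the sign of its determinant on $\spn\widetilde\Theta$. In particular, $\cM$ has rank $n+1$. Let $\chi$ be its normalized chirotope.

It remains to determine $\chi$ on tuples contained in a hyperplane $H$ spanned by roots. If $\delta\notin H$, the roots in $H$ form a finite root system of rank $n$, and $\chi$ vanishes on them. If $\delta\in H$, they are conjugate to $\widetilde\Phi_J$, where $\Phi_J$ is generated by a set $J$ of $n-1$ simple roots of $\Phi_0$. So $\cM$ is determined by the values of $\chi$ on the sets $\widetilde\Phi_J$.

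Call two simple roots $\alpha,\beta$ of $\Phi_0$ \emph{skew} if $L_\alpha\cup L_\beta$ has rank four in $\cM$. Adjacent simple roots are not skew, since they generate an irreducible subsystem of rank two. Suppose that no pair is skew. The set $\widetilde\Phi_J$ lies in the flat generated by the $L_\alpha$ with $\alpha\in J$, and each $L_\alpha$ after the first raises the rank by at most one. So $\widetilde\Phi_J$ has rank at most $n$, and $\cM=\cM_0$.

\emph{Types other than $\widetilde A_n$.} Let $\alpha,\beta$ be nonadjacent simple roots, and let $\gamma$ be the sum of the simple roots strictly between them in the Dynkin diagram. Then $\Theta=\Phi_0\cap\spn(\alpha,\beta,\gamma)$ is an irreducible parabolic subsystem of rank three. Some $w\in W_0$ acts on it as $-1$. Indeed, either $-1\in W_0$, or $\Phi_0$ is of type $D_n$ or $E_6$, where every parabolic subsystem of type $A_3$ lies in one of type $D_4$. This $w$ has determinant $-1$ on $\spn\widetilde\Theta$, but it induces an even permutation of
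\[
(\delta+\alpha,\ \delta-\alpha,\ \delta+\beta,\ \delta-\beta).
\]
So the chirotope of $\cM|\widetilde\Theta$ vanishes on this tuple, and $\alpha,\beta$ are not skew. Hence $\cM=\cM_0$.

\emph{Type $\widetilde A_n$.} For $n=2$ there is no skew pair, so let $n\geq3$. Number the simple roots $\alpha_1,\ldots,\alpha_n$ of $\Phi_0$ along the diagram. For $1<j<n$, let $\Theta_j$ be the subsystem generated by $\alpha_{j-1},\alpha_j,\alpha_{j+1}$, and put
\begin{align*}
A_j&=(\alpha_{j-1},\ \alpha_{j-1}+\delta,\ \alpha_{j+1},\ \alpha_j),\\
B_j&=(\alpha_{j-1},\ \alpha_{j-1}+\delta,\ \alpha_{j+1},\ \alpha_{j+1}+\delta).
\end{align*}
Let $\sigma\in\{+,0,-\}$ be the value at $B_j$ of the chirotope of $\cM|\widetilde\Theta_j$ which is positive at $A_j$. It does not depend on $j$, since the triples $(\alpha_{j-1},\alpha_j,\alpha_{j+1})$ are conjugate under $W_0$. We show by induction on $n$ that $\sigma$ determines $\cM$. By \ref{known}(4), this will complete the proof.

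All pairs of nonadjacent simple roots are conjugate. So if $\sigma=0$, no pair is skew and $\cM=\cM_0$. Let $\sigma\neq0$, and let $J$ omit $\alpha_j$. If $j=1$ or $j=n$, then $\Phi_J$ is irreducible and $\chi$ vanishes on $\widetilde\Phi_J$.

Otherwise $\widetilde\Phi_J$ has two components, of types $\widetilde A_{j-1}$ and $\widetilde A_{n-j}$, whose ranks in $\cM$ add up to $n+1$. The restriction of $\cM$ to each is an oriented matroid root system. It is unique in types $\widetilde A_1$ and $\widetilde A_2$, and otherwise is determined by $\sigma$ by induction. Let $C$ list the simple roots of $\Phi_0$ outside $\Theta_j$. Then $\chi(\,\cdot\,,C)$ is a chirotope of $\cM|\widetilde\Theta_j$, so
\[
\chi(B_j,C)=\sigma\,\chi(A_j,C)=\sigma\,\chi_0(A_j,C)\neq0.
\]
The tuple $(B_j,C)$ lies in $\widetilde\Phi_J$. Hence $\cM|\widetilde\Phi_J$ has rank $n+1$, and is the direct sum of its restrictions to the two components. These determine $\chi$ on $\widetilde\Phi_J$ up to a global sign, and the displayed value fixes the sign.
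\end{proof}

\end{document}
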